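\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\uc}{U_{\C}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Rl}{\operatorname{Re}}
\newcommand{\Vl}{\operatorname{Vol}}

\title{Isometric special Lagrangian embeddings by a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Matessi's theorem that an open subset of $\R^3$
with a real-analytic metric is a special Lagrangian submanifold, with that
metric, for some Calabi-Yau structure on its complexification. We correct
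an explicit K\"ahler potential by a multiple of the squared distance from
the submanifold, and find the correction with the contraction principle.
No existence theorem for partial differential equations is quoted. Since
the construction involves no choices, it applies to every oriented
real-analytic Riemannian manifold, of any dimension and Euler
characteristic. It also yields Matessi's theorem on one-parameter families.
\end{abstract}

\section{Introduction}
Which Riemannian metrics occur on special Lagrangian submanifolds? Such
submanifolds are real-analytic, and the embedding theorems discussed here
say that nothing more is required, provided that the ambient space is
allowed to be incomplete. We begin with the definitions. A Calabi-Yau
structure on a complex $n$-manifold $\mbar$ consists of a holomorphic
$n$-form $\Omega$ and a K\"ahler form $\omega$ such that
\begin{equation}\label{cy}
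 \omega^n/n! = (-1)^{n(n-1)/2}(i/2)^n\,\Omega\wedge\overline{\Omega}.
\end{equation}
Following Harvey and Lawson~\cite{hl}, an oriented $n$-dimensional
submanifold $M$ is special Lagrangian if $\Rl\Omega_{|M}=\Vl_M$. In that
case $\omega_{|M}=0$ and $\Img\Omega_{|M}=0$.

Bryant~\cite{bryant} used Cartan-K\"ahler theory to embed every closed,
oriented, real-analytic Riemannian 3-manifold in this way.
Matessi~\cite[Theorem 3.1]{matessi} proved the version for open subsets of
$\R^3$ and for tori. He applied the Cauchy-Kowalevsky theorem three times
to an overdetermined system for the coefficients of $\omega$, checking at
each stage that the remaining equations are preserved. He then refined the
result to one-parameter families.

The simplest earlier proof that we know is due to Doicu~\cite{doicu}, and
covers compact oriented manifolds with vanishing Euler characteristic. He
starts from Stenzel's K\"ahler structure near $M$ and writes (\ref{cy}) as
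a Monge-Amp\`ere equation for a potential. A nowhere vanishing analytic
vector field gives him a hypersurface containing $M$. He solves the
equation for the second derivative transverse to this hypersurface and
applies the Cauchy-Kowalevsky theorem. Finally he verifies that the new
form is positive and still induces the given metric.

Like Doicu, we solve for a potential and glue local solutions by
uniqueness. The difference is that we impose the initial condition on $M$
itself. We ask that the correction to the potential be the squared distance
from $M$ times a function vanishing on $M$. The vector field, the
hypersurface and the normal form of the equation are then not needed. The
correction vanishes to third order on $M$, so positivity and the induced
metric need no separate argument. For open sets the starting potential is
simply $\sum g_{jk}(x)y_jy_k$.

All the analysis is in Lemma~\ref{key}, which takes the place of the
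Cauchy-Kowalevsky theorem and is proved directly in little over a page. The
rest of the proof of Matessi's theorem (Theorem~\ref{local}) takes about
one more page. Our claim of simplicity concerns the complete argument,
convergence included. For a reader who counts the Cauchy-Kowalevsky theorem
as free, Remark~\ref{ck} shows that the explicit potential also cuts
Doicu's argument, for open sets, down to one paragraph.

The same construction embeds every oriented real-analytic Riemannian
manifold (Theorem~\ref{global}). This answers the gluing question in
\cite[Section 3, Remark 1]{matessi} and solves Problem~1 of~\cite{doicu}.
As far as we know, it is new in this generality. In the last section we
recover the theorem on families.

Several ideas in Lemma~\ref{key} come from elsewhere. Divisibility by a
quadratic form has been studied as an initial condition by Ebenfelt and
Shapiro~\cite{es} and by Ebenfelt and Render~\cite{er}, for linear
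equations with constant principal part. Expanding in powers of the squared
distance goes back to Hadamard~\cite{hadamard}. The use of a contraction in
a Banach algebra of power series follows Wagschal's treatment of the Goursat
problem~\cite{wagschal}, and the uniqueness argument is the one of Brelot
and Choquet~\cite{bc}. What we add is a norm for which these ideas apply to
a nonlinear equation along a submanifold of any codimension.

\medskip\noindent
\textbf{Notations.} Analytic means real-analytic. The coordinates of $\C^n$
are $z_j=x_j+iy_j$. The matrix $h$ of a real $(1,1)$-form is defined by
$\omega=\frac{i}{2}\sum h_{jk}\,dz_j\wedge d\bar z_k$. Thus $\ddb\phi$ has
matrix $(2\,\partial^2\phi/\partial z_j\partial\bar z_k)$, and for
$\Omega=\Gamma\,dz_1\wedge\dots\wedge dz_n$ equation (\ref{cy}) reads
$\det h=|\Gamma|^2$. An equality of forms \emph{at the points of} a
submanifold is meant on the whole ambient tangent space.

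\section{A Cauchy problem along a submanifold}
Let $(\xi,\eta)$ be coordinates on $\R^l\times\R^q$, with $q\geq1$. We
write $\partial_1,\dots,\partial_{l+q}$ for all the partial derivatives and
$\Delta=\sum\partial_i^2$. Consider the equation
\begin{equation}\label{pde}
 \Delta u = P_0+\sum_i P_i\,\partial_iu
   +\sum_{i,j}P_{ij}\,\partial_i\partial_ju+Q(\partial u,\partial^2u).
\end{equation}
Here $Q$ is a polynomial in the first and second derivatives of $u$ whose
terms all have degree at least two. The $P$'s and the coefficients of $Q$
are analytic functions of $(\xi,\eta)$ near $0$.

\begin{lem}\label{key}
Suppose that $P_0(\xi,0)=0$ and that $P_{ij}(0,0)=0$ for all $i,j$. Then
there is exactly one analytic germ $v$ at $0$ such that $v(\xi,0)=0$ and
$u=|\eta|^2v$ solves (\ref{pde}).
\end{lem}

\begin{proof}
\emph{Uniqueness.} Two such solutions both vanish to third order at $0$.
Their difference $w$ therefore satisfies a linear equation
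$\Delta w=\sum R_i\partial_iw+\sum R_{ij}\partial_i\partial_jw$ with
$R_{ij}(0,0)=0$. If $w\neq0$, its lowest homogeneous part is then harmonic,
and it has the form $|\eta|^2k$ with $k\neq0$. On the unit sphere, a
homogeneous harmonic polynomial is orthogonal to every polynomial of lower
degree \cite[Chapter 5]{abr}. Hence $\int|\eta|^2k^2=0$, a contradiction.

\medskip
\emph{The norm.} We introduce a further variable $s$, which will stand for
$|\eta|^2$. To a monomial $\mu=\xi^\beta\eta^\alpha s^c$ we attach the three
integers $a=|\beta|$, $b=|\alpha|+c$ and $c$. Their sum $m$ is the degree
of $\mu$ when $s$ is given degree two. For $0<r\leq1$ set
\[ W(\mu)=a!\,b!\,c!,\qquad \|\mu\|=\frac{r^m}{m!}\,W(\mu). \]
Extend both to real series by $W(\sum f_\mu\mu)=\sum|f_\mu|W(\mu)$ and
$\|\sum f_\mu\mu\|=\sum|f_\mu|\,\|\mu\|$. Let $\mathcal A$ be the Banach
space of series of finite norm.

The number $m!/(a!\,b!\,c!)$ counts the words in three letters with
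multiplicities $a,b,c$. Concatenation of words shows that
$\|\mu\mu'\|\leq\|\mu\|\,\|\mu'\|$, so $\mathcal A$ is a Banach algebra. We
also have $(r/3)^m\leq\|\mu\|\leq r^m$. Thus every element of $\mathcal A$
converges near $0$, and a given analytic germ $P(\xi,\eta)$ lies in
$\mathcal A$ for small $r$, with $\|P\|=|P(0,0)|+O(r)$. Let
$\mathcal I\subset\mathcal A$ be the closed ideal of series vanishing for
$\eta=0$, $s=0$. Its monomials are those with $b\geq1$.

\medskip
\emph{The operators.} For a convergent series $F$ write
$[F]=F(\xi,\eta,|\eta|^2)$. By the chain rule $\partial_i[F]=[D_iF]$, where
$D_i$ is the corresponding operator among $\partial_{\xi_j}$ and
$\partial_{\eta_j}+2\eta_j\partial_s$. Differentiating again gives
\[ \Delta[F]=\big[\Delta_0F+
   (4\,\eta\cdot\partial_\eta+4s\,\partial_s+2q)\,\partial_sF\big], \]
where $\Delta_0$ is the Laplacian in $(\xi,\eta)$ with $s$ held fixed. The
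second operator on the right sends $s\mu$ to $(c+1)(4b+2q)\mu$. So if we
define $T$ term by term by
\[ T\mu=\frac{s\mu}{(c+1)(4b+2q)}, \]
then $Tf$ converges near $0$ for every $f\in\mathcal A$, and
\begin{equation}\label{inverse}
 \Delta[Tf]=[f+\Delta_0Tf].
\end{equation}

The operators $\partial_{\xi_j}$, $\partial_{\eta_j}$ and
$\eta_j\partial_s$ lower $a$, $b$ and $c$ respectively by one, and leave the
other two integers unchanged. They multiply $W(\mu)$ by $\beta_j/a$,
$\alpha_j/b$ and $1$, unless they annihilate $\mu$. Since $\sum\beta_j=a$
and $\sum\alpha_j\leq b$, we get
\[ W(D_i\mu)\leq3W(\mu),\qquad W(\Delta_0\mu)\leq2W(\mu). \]
For $\mu\in\mathcal I$ we have moreover
\[ W(T\mu)=\frac{b+1}{4b+2q}\,W(\mu)\leq\frac13\,W(\mu). \]
Now $\Delta_0T$ and $D_iD_jT$ preserve the degree, and $D_iT$ raises it by
one. Therefore, as operators on $\mathcal I$,
\begin{equation}\label{bounds}
 \|\Delta_0T\|\leq\tfrac23,\qquad \|D_iD_jT\|\leq3,\qquad \|D_iT\|\leq r.
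\end{equation}
All three take values in $\mathcal I$. Indeed $T\mu$ has degree at least
three in $(\eta,s)$, with $s$ counted twice, and each $\partial_i$ or $D_i$
lowers this degree by at most one.

\medskip
\emph{The fixed point.} As $P_0\in\mathcal I$, we can define
$\Phi:\mathcal I\to\mathcal I$ by
\[ \Phi(f)=-\Delta_0Tf+P_0+\sum P_i\,D_iTf+\sum P_{ij}\,D_iD_jTf
   +Q(DTf,D^2Tf). \]
The norms of $P_0$ and the $P_{ij}$ are $O(r)$, and those of the other
coefficients are $O(1)$. By (\ref{bounds}), on the ball $\|f\|\leq\sqrt r$
the map $\Phi$ has Lipschitz constant at most $\frac23+O(\sqrt r)$, while
$\|\Phi(0)\|=O(r)$. For small $r$ it is thus a contraction of this ball,
and it has a fixed point $f$. By (\ref{inverse}), $u=[Tf]$ solves
(\ref{pde}). Finally $u=|\eta|^2v$ with $v=[Tf/s]$, and $v(\xi,0)=0$
because $Tf/s$ has the same monomials as $f\in\mathcal I$.
\end{proof}

\section{Isometric special Lagrangian embeddings}
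Lemma~\ref{key} implies that it is enough to satisfy (\ref{cy}) at the
points of a submanifold.

\begin{prop}\label{correct}
Let $\mbar$ be a complex $n$-manifold with a holomorphic $n$-form $\Omega$
and an analytic K\"ahler form $\omega_0$. Suppose that they satisfy
(\ref{cy}) at the points of an analytic submanifold $N$ of positive
codimension, and let $\sigma$ be the squared $\omega_0$-distance from $N$ in
a tubular neighborhood. Then there is a unique analytic germ $v$ along $N$,
vanishing on $N$, such that
\[ \omega=\omega_0+\ddb(\sigma v) \]
satisfies (\ref{cy}). The form $\omega$ equals $\omega_0$ at the points of
$N$, and so is K\"ahler near $N$.
\end{prop}

\begin{proof}
Write the right hand side of (\ref{cy}) as $e\,\omega_0^n/n!$, so that $e$
is analytic and $e=1$ on $N$. For $u=\sigma v$ we must solve
\[ e=\frac{(\omega_0+\ddb u)^n}{\omega_0^n}
    =1+\tfrac12\Delta_{\omega_0}u+(\text{terms of degree}\geq2
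    \text{ in }\ddb u), \]
where $\Delta_{\omega_0}$ is the Laplace-Beltrami operator. Given $p\in N$,
take analytic coordinates $\xi$ on $N$, centered and orthonormal at $p$,
and an analytic orthonormal normal frame $\nu_1,\dots,\nu_q$. In the Fermi
coordinates $(\xi,\eta)\mapsto\exp_\xi(\sum\eta_j\nu_j)$ we have
$N=\{\eta=0\}$ and $\sigma=|\eta|^2$, and the principal part of
$\Delta_{\omega_0}$ at $p$ is $\Delta$. So our equation has the form
(\ref{pde}), with $P_0=2(e-1)$ and $P_{ij}(0,0)=0$. Lemma~\ref{key} gives a
unique germ $v_p$ at $p$.

Represent $v_p$ on a small normal disc bundle $V_p$, of constant radius,
over a neighborhood of $p$ in $N$. By uniqueness, $v_p$ and $v_{p'}$ agree
near each point of $N\cap V_p\cap V_{p'}$. Every component of
$V_p\cap V_{p'}$ meets $N$, so they agree on all of $V_p\cap V_{p'}$. This
defines $v$ near $N$. Since $\sigma v$ vanishes to third order on $N$, we
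have $\omega=\omega_0$ there.
\end{proof}

Let $U\subseteq\R^n$ be open, with an analytic metric $g=(g_{jk})$. As
in~\cite{matessi}, a \textbf{standard complexification} of $U$ is an open
neighborhood $\uc$ of $U$ in $\C^n$ with $\Rl(\uc)=U$. The case $n=3$ of
the following statement is \cite[Theorem 3.1]{matessi}.

\begin{thm}\label{local}
There is a standard complexification $\uc$ carrying a holomorphic $n$-form
$\Omega$ and a K\"ahler form $\omega$ such that
\begin{enumerate}
\item $\Omega$ and $\omega$ satisfy (\ref{cy});
\item $\omega$ induces the metric $g$ on $U$;
\item $\Omega_{|U}=\Vl_U$.
\end{enumerate}
The form $\Omega$ is unique.
\end{thm}

\begin{proof}
Let $\Gamma$ be the holomorphic extension of $\sqrt{\det g}$ to a
neighborhood of $U$, and put $\Omega=\Gamma\,dz_1\wedge\dots\wedge dz_n$.
This gives (3). Set
\begin{equation}\label{rho}
 \rho=\sum_{j,k}g_{jk}(x)\,y_jy_k,\qquad \omega_0=\ddb\rho.
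\end{equation}
The only second derivatives of $\rho$ which survive on $U$ are
$\partial^2\rho/\partial y_j\partial y_k=2g_{jk}$. Hence $\omega_0$ has
matrix $g$ at the points of $U$. It is therefore K\"ahler near $U$, and it
satisfies $\det h=|\Gamma|^2$ on $U$. Proposition~\ref{correct} with $N=U$
gives a K\"ahler form $\omega$ near $U$ which satisfies (1) and still has
matrix $g$ on $U$. This gives (2).

For $\uc$ take a union of small sets $B+iB'$, where the balls $B\subset U$
cover $U$ and the balls $B'$ are centered at $0$. Each component of $\uc$
meets $U$, so (3) determines $\Omega$ by the identity theorem.
\end{proof}

\begin{remark}\label{ck}
If the Cauchy-Kowalevsky theorem is granted, (\ref{rho}) reduces Doicu's
argument for Theorem~\ref{local} to the following. Let $h$ be the matrix of
$\ddb(\rho+u)$, and consider $\det h=|\Gamma|^2$ with $u=u_{y_n}=0$ on
$\{y_n=0\}$. The derivative $u_{y_ny_n}$ enters only through $h_{nn}$. So
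the equation is affine in it, with coefficient half the complementary
minor, and for these data that minor is positive on $U$. The theorem gives
a unique solution near each point of $U$, and these solutions glue. On $U$
all other second derivatives of $u$ vanish, and the equation then forces
$u_{y_ny_n}=0$ as well. Thus $h=g$ on $U$. Unlike
Proposition~\ref{correct}, this argument depends on a preferred direction.
\end{remark}

Formula (\ref{rho}) makes sense on $\C^n/\Z^n$, so the proof of
Theorem~\ref{local} covers tori word for word. On a general manifold we
need only a global substitute for $\rho$. We use the one familiar from
Grauert tubes~\cite{gs,ls}.

\begin{thm}\label{global}
Every oriented analytic Riemannian manifold $(M,g)$ embeds isometrically as
a special Lagrangian submanifold of a Calabi-Yau manifold. The image can be
taken to be the fixed locus of an antiholomorphic isometric involution.
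\end{thm}

\begin{proof}
By Whitney and Bruhat~\cite{wb}, $M$ lies in a complex manifold $\mbar$ in
such a way that its analytic charts extend to holomorphic charts. In these
charts conjugation defines an involution $\tau$ near $M$, with fixed locus
$M$. Let $\Omega$ be the holomorphic extension of $\Vl_M$.

The function $\delta(x,x')=|\exp_x^{-1}x'|^2$ is analytic and symmetric near
the diagonal of $M\times M$. Extend it holomorphically and put
$\rho(z)=-\frac14\delta(z,\tau z)$. This function is real and
$\tau$-invariant. In a chart,
$\delta=\sum g_{jk}(x)(x_j-x_j')(x_k-x_k')+O(|x-x'|^3)$, so $\rho$ agrees
with (\ref{rho}) up to $O(|y|^3)$. We can therefore apply
Proposition~\ref{correct} to $\omega_0=\ddb\rho$ and $N=M$, exactly as
before. Since $\tau^*\omega_0=-\omega_0$ and
$\tau^*\Omega=\overline\Omega$, the function $\sigma$ is $\tau$-invariant
and $v\circ\tau$ is also a solution. Hence $v\circ\tau=v$, and
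$\tau^*\omega=-\omega$ on a $\tau$-invariant neighborhood of $M$.
\end{proof}

\section{One-parameter families}
Let $n\geq2$, and let $A_t=(A_{jk})$ be an analytic family of metrics on
$U$, with $t$ in an open interval. Consider the slices
\[ U_t=\{x\in U,\ y_1=t,\ y_2=\dots=y_n=0\}, \]
oriented by the coordinates $x$, and let $N$ be their union. Applying
Proposition~\ref{correct} to $N$ gives \cite[Theorem 4.1]{matessi} in every
dimension. A different extension of that theorem is in~\cite{matessi2}.

\begin{thm}\label{family}
The following are equivalent.
\begin{enumerate}
\item Some neighborhood of $N$ in $\C^n$ has a Calabi-Yau structure for
which each $U_t$ is special Lagrangian with induced metric $A_t$.
\item The function $\det A_t$ is independent of $t$, and each form
$\theta_t=\sum_jA_{1j}\,dx_j$ is closed and coclosed for $A_t$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\gamma(x,t)=\sqrt{\det A_t}$. Since
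$\star\theta_t=\gamma\,dx_2\wedge\dots\wedge dx_n$, condition (2) says that
$\partial\gamma/\partial t=\partial\gamma/\partial x_1=0$ and
$d\theta_t=0$.

Assume (1). Then $\Gamma=\gamma$ and $h=A_t$ at the points of $N$. So
$\Gamma$ is real on $N$, and the Cauchy-Riemann equations in $z_1$ give the
conditions on $\gamma$. The pull-back of $\omega$ to $N$ is
$\theta_t\wedge dt$. It is closed, so $d\theta_t=0$.

Assume (2). Extend $\gamma$ from $N$ holomorphically in $z_2,\dots,z_n$.
The extension $\Gamma$ is locally independent of $z_1$, hence holomorphic,
and it defines $\Omega$. Locally write $\theta_t=d_xf$ with $f(x,t)$ real
and analytic, and extend $f$ in the same way. Then
\[ \omega_1=-\Img(df\wedge d\bar z_1)
   =-\Img\sum_j\frac{\partial f}{\partial z_j}\,dz_j\wedge d\bar z_1 \]
is a closed real $(1,1)$-form. It does not change when a real function of
$t$ is added to $f$, so it is well defined near all of $N$. On $N$ its
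matrix has the same first row and column as $A_t$, and is zero elsewhere.
Therefore
\[ \omega_0=\omega_1+\ddb\sum_{j,k\geq2}A_{jk}(x,y_1)\,y_jy_k \]
has matrix $A_t$ at the points of $N$, where $\det A_t=|\Gamma|^2$.
Proposition~\ref{correct} now gives (1).
\end{proof}

If the family is periodic in $x$, then $\Omega$ and $\omega_0$ descend to
$\C^n/\Z^n$, and the same proof produces families of special Lagrangian
tori.

\end{document}
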